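\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\mn}{\mathsf n}
\newcommand{\mb}{\bar{\mathsf n}}
\newcommand{\ma}{\mathsf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sob}[1]{\|#1\|_{\mathrm{Sob}}}
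\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\e}{e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Additive twists in short intervals]{Limit laws for additive twists of automorphic $L$-series in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an automorphic form for a cofinite Fuchsian group, and let $L(x)$ be the central value of the additive twist of its $L$-series by a cusp $x$. Bettin, Drappeau and Lee proved a central limit theorem for $L(x)$, over all cusps of denominator at most $Q$, when $\phi$ has integer weight and mild growth.

We determine the limit law for every real weight, unitary multiplier system and Laplace eigenvalue. It is Gaussian or stable, with explicit parameters. We show that it is already attained when the denominators lie in an interval $[Q,Q+H)$ with $H/Q^{1/3}\to\infty$, and in almost all such intervals as soon as $H\to\infty$.
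\end{abstract}

\maketitle

\section{Introduction}

Let $a(n)$ be the Fourier coefficients at $\infty$ of an automorphic form $\phi$ for a cofinite Fuchsian group $\Gamma$. When $x\in\R$ is a cusp of $\Gamma$, analytic continuation gives a meaning to the series
\[ L(x)=\sum_{n\ge1}a(n)\e^{2\pi inx}. \]
Modular symbols, Dedekind sums and central values of the Estermann function are all of this type. Every cusp has a denominator $q(x)\ge 1$, and the number of cusps modulo $1$ with $q(x)\le Q$ has order $Q^2$.

\begin{problem}\label{pb}
Find the limit law of $L(x)$ as $q(x)\to\infty$, averaging over as short a range of denominators as possible.
\end{problem}

The following results are known.
\begin{itemize}
\item For the full range $q(x)\le Q$, Gaussian laws were proved for holomorphic cusp forms in \cite{PR,LS,No}, and for forms of level one in \cite{BD,DN}. Vardi \cite{Va} found a Cauchy law for Dedekind sums.
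\item Bettin, Drappeau and Lee \cite[Theorem~1.2]{BDL} obtained a Gaussian law in the same range for every $\Gamma$. They assume that the weight is an integer, that the character has finite order, and that $\phi$ is cuspidal or has real eigenvalue at least $1/4$. They also exclude certain non-holomorphic forms whose eigenvalue is that of a holomorphic form, and they treat unary theta series separately. They predict stable laws for forms of faster growth, and remark that their method could reach intervals of length $Q^{1-\delta}$ for some small $\delta>0$.
\item For congruence groups, thinner sets are accessible. Zur Verth \cite{zV} treated modular symbols with squarefree denominators. A single denominator was reached by Kim and Lee \cite{KL} for modular symbols of newforms for $\Gamma_0(N)$, and by El-Baz, Str\"ombergsson and Wu \cite{ESW} for Dedekind sums. These last two works rest on expansion in $\mathrm{SL}_2(\Z/q\Z)$, so they do not apply to a general group.
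\end{itemize}

We remove the hypotheses of \cite{BDL} on the form, and at the same time shorten the range of denominators for every group.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a cofinite Fuchsian group with a cusp of width $1$ at $\infty$. Let $\phi$ be an automorphic form of real weight $k\ge0$, with any unitary multiplier system for which $\infty$ is singular, and with any eigenvalue $\nu(1-\nu)$, $\Re\nu\ge\frac12$. Assume that $a(n)\ne0$ for some $n\ge1$. As $Q\to\infty$, the values $L(x)/\cN_Q$ become distributed according to a law $\cL_\phi$ when $x$ runs over the cusps modulo $1$ with denominator in
\begin{enumerate}[label=(\alph*)]
\item the interval $(0,Q]$;
\item the interval $[Q,Q+H)$, provided that $H\le Q$ and $H/Q^{1/3}\to\infty$;
\item the interval $[Q+jH,Q+(j+1)H)$, for all but $o(Q/H)$ of the integers $0\le j\le Q/H-1$, provided that $H\le Q$ and $H\to\infty$.
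\end{enumerate}
The normalization and the law are as follows.
\begin{enumerate}[label=(\Roman*)]
\item If $\phi$ is square-integrable, then $\cN_Q=\sigma\sqrt{\log Q}$ and $\cL_\phi$ is the standard complex Gaussian.
\item If $\phi$ is not square-integrable and $\Re\nu=\frac12$, then $\cN_Q=\sigma\sqrt{\log Q\,(\log\log Q)^\beta}$ with $\beta\in\{1,3\}$, and $\cL_\phi$ is the standard complex Gaussian.
\item If $\phi$ is not square-integrable and $\Re\nu>\frac12$, then $\cN_Q=(\log Q)^\nu$, and $\cL_\phi$ is the law of a non-constant variable $Z$ such that a sum of $n$ independent copies of $Z$ is distributed as $n^\nu Z$. For real $\nu$ it is a stable law of index $1/\nu$.
\end{enumerate}
\end{theorem}

The standard complex Gaussian has independent standard normal real and imaginary parts. The constants $\sigma>0$ and $\beta$, and the law in case (III), are given in Section~\ref{sec:distribution}. There we also state the more precise Theorem~\ref{th:precise}, which bounds the number of exceptional intervals by $O(Q/H^3)$.

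\begin{remark}
The condition $k\ge0$ is a normalization, because the weight-raising operator changes all $a(n)$, $n\ge 1$, into their opposites. For $\nu=1$ the twisted $L$-series may have a pole at the centre, and $L(x)$ is then a finite part; see Section~\ref{sec:twists}.
\end{remark}

\begin{remark}
The range in (b) is the one in which the error term $O(Q^{4/3})$ of Good \cite{Go} allows one to count the cusps concerned. The condition $H\to\infty$ in (c) cannot be dropped for general groups. Indeed, the denominators of the cusps of $\Gamma(N)$, conjugated to have width $1$, are multiples of $N$, so that for fixed $H$ and large $N$ most of the intervals are empty.

We do not claim that the exponent $1/3$ is optimal. The case of unit intervals for a generic group, proposed in \cite{BDL}, remains open. Also, unlike \cite{BDL} in the cuspidal case, we give no rate of convergence.
\end{remark}

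As an example, let $r_m(n)$ be the number of representations of $n$ as a sum of $m$ squares. For rational $x$, let $R_m(x)$ be the value at $s=m/4$ of the continuation of $\sum_{n\ge 1} r_m(n)\e^{2\pi inx}n^{-s}$.

\begin{theorem}\label{th:squares}
Let $x$ run over the rationals modulo $1$ with denominator in any of the ranges (a), (b), (c). For $m\ge3$, the values $R_m(x)/(\log Q)^{m/4}$ become distributed according to a stable law of index $4/m$. The values $R_2(x)/(2\sqrt{\log Q\log\log Q})$ become distributed according to the standard complex Gaussian.
\end{theorem}

For even $m\ge4$ this confirms a prediction of \cite{BDL}. For $m=2$ it identifies a constant left unspecified there.

\section{Setting and results}

\subsection{Automorphic forms}
Let $G=\mathrm{PSL}_2(\R)$, let $\Gamma\subset G$ be cofinite, and put $V=\operatorname{Vol}(\Gamma\backslash\HH)$. An element of the universal cover $\tilde G$ is a matrix $g$ together with a continuous choice of $\arg j(g,z)$, where $j(g,z)=cz+d$. We use the one-parameter subgroups
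\[ \mn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \mb(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad \ma(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad \ma_u=\ma(\e^{-u}) \]
of both $G$ and $\tilde G$. They satisfy $\mn(x)\ma_u=\ma_u\mn(x\e^u)$ and $\mb(x)\ma_u=\ma_u\mb(x\e^{-u})$. We also use $\omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, with $\arg j(\omega,z)\in(0,\pi)$.

We assume that the stabilizer $\Gamma_\infty$ is generated by $\mn(1)$. For each cusp $x$ we fix $\sigma_x\in\tilde G$ which sends $\infty$ to $x$ and conjugates $\Gamma_\infty$ to the stabilizer of $x$. The letter $\fb$ runs over representatives of the classes of cusps.

Let $\chi$ be a unitary character of the preimage $\tilde\Gamma\subset\tilde G$ of $\Gamma$, with $\chi(\mn(1))=1$. Let $\Theta$ be the closure of its image, with Haar probability measure $d\vth$. The form $\phi$ has polynomial growth at the cusps and satisfies
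\[ \phi(\gamma z)=\chi(\gamma)\e^{ik\arg j(\gamma,z)}\phi(z),\qquad \big(y^2(\partial_x^2+\partial_y^2)-iky\partial_x\big)\phi=-\nu(1-\nu)\phi. \]
Its lift $\Phi(g)=\e^{-ik\arg j(g,i)}\phi(gi)$ satisfies $\Phi(\gamma g)=\chi(\gamma)\Phi(g)$. The coefficients $a(n)$ are defined by
\[ \int_0^1\phi(x+iy)\e(-nx)\,dx=a(n)W_\nu(ny)\quad(n\ge1),\qquad W_\tau(\xi):=W_{k/2,\tau-1/2}(4\pi\xi), \]
where $\e(x)=\e^{2\pi ix}$ and $W_{\cdot,\cdot}$ is the Whittaker function.

Put $y(g)=\Im(gi)$ and $\Phi_\tau(g)=\e^{-ik\arg j(g,i)}y(g)^\tau$. The Fourier expansion at $\fb$ gives, for $y(g)\ge1$,
\begin{equation}\label{eq:const}
\Phi(\sigma_\fb g)=A_\fb\Phi_\nu(g)+B_\fb\Phi_{1-\nu}(g)+O(\e^{-cy(g)})
\end{equation}
for some $c>0$, and likewise for the derivatives. If $\nu=\frac12$, then $\Phi_{1-\nu}$ is to be replaced by $\partial_\tau\Phi_\tau|_{\tau=1/2}$. At a non-singular cusp, $A_\fb=B_\fb=0$.

Thus case (II) means that $\Re\nu=\frac12$ and that some $A_\fb$ or $B_\fb$ is non-zero. Case (III) means that $\Re\nu>\frac12$ and that some $A_\fb$ is non-zero. Case (I) covers all other forms.

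\subsection{Orbits and denominators}
The denominator $q(x)$ of a cusp $x\neq\infty$ is the absolute value of the lower-left entry of $\sigma_x$. Equivalently,
\begin{equation}\label{eq:bruhat}
\sigma_x\omega=\mn(x)\ma(q(x)^{-2})\mb(*)\quad\text{in }G.
\end{equation}
We fix one cusp $\fa$. Sums $\sum_x$ run over $(\Gamma\fa\smallsetminus\{\infty\})/\Z$ unless stated otherwise. For an interval $I$ we put
\[ \Omega(I)=\{x\in\Gamma\fa/\Z:\ x\neq\infty,\ q(x)\in I\},\qquad \mathcal M(I)=\frac2{\pi V}\int_Ir\,dr. \]

\subsection{Additive twists}\label{sec:twists}
Let $L(s,x)=\sum_{n\ge1}a(n)\e(nx)n^{1/2-s}$. Lemma~\ref{lem:L} shows that for a cusp $x\ne\infty$ this series continues meromorphically to $\C$, and that it is regular at $s=\frac12$ unless $\nu=1$ and some $B_\fb\neq 0$. We define $L(x)$ as the constant term of the Laurent expansion of $q(x)^{2s-1}L(s,x)$ at $s=\frac12$. It equals $L(\frac12,x)$ whenever that value exists.

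\subsection{Distribution of values}\label{sec:distribution}
In case (I) we put
\begin{equation}\label{eq:sigmaI}
\sigma^2=\lim_{Y\to\infty}\frac1{\log Y}\sum_{1\le n\le Y}|a(n)|^2.
\end{equation}
Section~\ref{sec:second} shows that this limit exists and is positive. In case (II) we put $\beta=3$ if $\nu=\frac12$ and some $B_\fb\ne0$, and $\beta=1$ otherwise. We then set
\begin{equation}\label{eq:sigmaII}
\sigma^2=\frac1{V|\Gamma(\nu+\frac k2)|^2}\times\begin{cases}\sum_\fb(|A_\fb|^2+|B_\fb|^2)&(\beta=1),\\ \frac13\sum_\fb|B_\fb|^2&(\beta=3).\end{cases}
\end{equation}

In case (III), let $\Pi$ be the measure $(\pi V)^{-1}y^{-2}\,d\vth\,dy$ on the set of quadruples $(\fb,\pm,\vth,y)$ with $\vth\in\Theta$ and $y>0$. Put
\[ \alpha_\fb=\e^{-\pi ik/2}\frac{\Gamma(\nu)}{\Gamma(\nu+\frac k2)}A_\fb,\qquad z=\vth\alpha_\fb\e^{\pm\pi i\nu/2}y^\nu,\qquad \mu=\one_{\chi=1}\frac{2\cos(\pi\nu/2)}{\pi V(\nu-1)}\sum_\fb\alpha_\fb, \]
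where the last quotient is extended by continuity at $\nu=1$. With $\langle\xi,z\rangle=\Re(\xi\bar z)$, the characteristic function of $\cL_\phi$ is
\begin{equation}\label{eq:stable}
\exp\Big(i\langle\xi,\mu\rangle+\int\big(\e^{i\langle\xi,z\rangle}-1-i\langle\xi,z\rangle\one_{y\le1}\big)\,d\Pi\Big).
\end{equation}
The substitution $y\mapsto y/n$ gives the scaling property stated in Theorem~\ref{th:main}.

Given $Q\ge3$ and $\eps>0$, call an interval $I\subset[Q,2Q]$ \emph{$\eps$-regular} if the following two conditions hold:
\begin{itemize}
\item $|\#\Omega(I)-\mathcal M(I)|\le\eps\mathcal M(I)$;
\item the distribution of $(x,L(x)/\cN_Q)\in\R/\Z\times\C$, for $x$ uniform in $\Omega(I)$, is within $\eps$ of $dx\otimes\cL_\phi$ in the L\'evy--Prokhorov metric.
\end{itemize}

\begin{theorem}\label{th:precise}
For each $\eps\in(0,1)$ there is $C=C(\phi,\eps)$ with the following property. For all $Q\ge3$ and $H>0$, any family of disjoint intervals of length $H$ in $[Q,2Q]$ contains at most $CQ/H^3$ intervals which are not $\eps$-regular.
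\end{theorem}

\subsection{Overview}
We use neither the period functions nor the Bowen--Series coding of \cite{BDL}. In Section~\ref{sec:obs} we write $L(x)$ as the integral of a single smooth function $F$ along the geodesic from $\infty$ to $x$. We obtain $F$ by a standard device, the choice of a compactly supported vector in the Kirillov model. It works in the same way for all weights and eigenvalues.

Sections~\ref{sec:mix} and~\ref{sec:mom} prove the limit law for a random geodesic. We use moments and truncation in the cusp, in the spirit of \cite{BG}. The role of cusp excursions in such laws goes back to Guivarc'h and Le Jan \cite{GLJ}.

The passage to short intervals is the main step. We cut each geodesic into four equal parts. The values $L(x)$ are insensitive to the way the parts are joined, so the cusps with given statistics are approximately a union of product sets. In Section~\ref{sec:sieve} we show that on any product set the sum of $q(x)^{it}$ is $O(Q|t|^{1/2})$ for large $t$. This is the bound that the unitarity of the scattering matrix gives for the sum over all cusps. The almost-orthogonality behind it is close to the transversality estimates of Tsujii \cite{Ts}. Section~\ref{sec:proofs} concludes the proof.

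\subsection*{Notations}
Implied constants may depend on $\Gamma$, on $\phi$ and on fixed test functions. The letter $C$ in an exponent denotes an arbitrarily large constant. We write
\[ \Lambda=\log Q,\qquad R=2\Lambda. \]
Let $X=\Gamma\backslash G$ and $\hat X=\tilde\Gamma\backslash(\tilde G\times\Theta)$, where $\gamma(g,\vth)=(\gamma g,\bar\chi(\gamma)\vth)$. Both carry an invariant probability measure $m$. A function on $\hat X$ has \emph{type $j$} if it is $\vth^j$ times a function of $g$. We identify a function $f$ on $\tilde G$ satisfying $f(\gamma g)=\chi(\gamma)f(g)$ with the function $\vth f(g)$ on $\hat X$. We write $f\circ\ma_u$ for $g\mapsto f(g\ma_u)$, and $\nabla$ for the right derivatives along $\mn,\mb,\ma$. Finally $\Sob f=\|f\|_2+\|\nabla f\|_2$.

\section{Estimates on the observable}\label{sec:obs}

\subsection{Heights}
Let $\hgt(g)=\max(1,\max_xy(\sigma_x^{-1}g))$, the inner maximum being over all cusps. The function $\log\hgt$ is $1$-Lipschitz for the hyperbolic distance. In particular $\hgt(g\mn(v))\ll(1+v^2)\hgt(g)$.

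By Shimizu's lemma the horoballs $\{y(\sigma_x^{-1}g)>1\}$ are disjoint. Hence $q(x)\ge1$ and $|x-x'|\ge1/(q(x)q(x'))$ for distinct cusps, and there are $O(Q^2)$ cusps modulo $1$ with $q(x)\le Q$. The same is true with any cusp in the role of $\infty$.

\begin{lemma}\label{lem:height}
Let $Y,\ell\ge1$ and $0<y\le1$.
\begin{enumerate}[label=(\roman*)]
\item The set of $g\in X$ with $\max_{0\le u\le\ell}\hgt(g\ma_u)>Y$ has measure $O(\ell/Y)$.
\item The set of $g\in X$ whose segment $(g\ma_u)_{0\le u\le\ell}$ reaches height $>Y$ in two different horoballs has measure $O(\ell^2/Y^2)$.
\item The set of $x\in[0,1]$ with $\hgt(\mn(x)\ma(y))>Y$ has measure $O(1/Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $m(\hgt>Y)\ll1/Y$ and the Lipschitz property.

For (ii), conjugate the first horoball to $\{\Im z>Y\}$. The second has diameter $d=1/(c^2Y)$, where $c\le\e^\ell$ is its denominator. A geodesic meeting both has radius at least $Y$, and has an endpoint within $2d$ of the base of the second. Such geodesics have Liouville measure $O(d/Y)$. The segment contains the exit point from the first horoball, so the total measure is $\ll\ell Y^{-2}\sum c^{-2}\ll\ell^2Y^{-2}$.

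For (iii), a cusp of denominator $q$ contributes only if $q\le(yY)^{-1/2}$, and then contributes at most $2q^{-1}(y/Y)^{1/2}$. Summing over the cusps gives the bound.
\end{proof}

\subsection{Construction of the observable}
Fix a smooth $w\ge0$ with compact support in $(0,\infty)$, such that $\int w(\xi)\,d\xi/\xi=1$ and $W_\nu$ does not vanish on the support. Let $\kappa$ be the Schwartz function for which $\int\kappa(v)\e(\xi v)\,dv$ equals $w(\xi)/W_\nu(\xi)$ for $\xi>0$ and vanishes for $\xi\le0$. In particular $\int\kappa=0$. Define
\[ F(g)=\int_\R\Phi(g\mn(v))\kappa(v)\,dv,\qquad F_\tau(g)=\int_\R\Phi_\tau(g\mn(v))\kappa(v)\,dv. \]
The Fourier expansion of $\phi$ gives
\begin{equation}\label{eq:Ffourier}
F(\mn(x)\ma(y))=\sum_{n\ge1}a(n)\e(nx)w(ny).
\end{equation}

Conjugation by $\mn(v)$ acts polynomially on the Lie algebra. Hence $F$ and $\nabla F$ inherit the growth of $\Phi$ and $\nabla\Phi$:
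\begin{equation}\label{eq:growth}
|F|+|\nabla F|\ll\begin{cases}\hgt^{\rho_0}\ \text{ for some }\rho_0<\frac12&\text{in case (I)},\\ \hgt^{1/2}(\log2\hgt)^{(\beta-1)/2}&\text{in case (II)},\\ \hgt^{\Re\nu}&\text{in case (III)}.\end{cases}
\end{equation}
Now use \eqref{eq:const} for $|v|\le y(g)^{1/4}$, and the decay of $\kappa$ for larger $v$. For $y(g)\ge1$ this gives
\begin{equation}\label{eq:Fcusp}
F(\sigma_\fb g)=A_\fb F_\nu(g)+B_\fb F_{1-\nu}(g)+O(y(g)^{-C}),
\end{equation}
with the same convention at $\nu=\frac12$. Since $F_\tau(\mn(x)\ma(y)g)=y^\tau F_\tau(g)$, we have for all $g$
\begin{equation}\label{eq:Ftau}
F_\tau(g)\ll y(g)^{\Re\tau},\qquad \partial_\tau F_\tau(g)=F_\tau(g)\log y(g)+O(y(g)^{\Re\tau}).
\end{equation}

\begin{lemma}\label{lem:L}
The series $L(s,x)$ has the continuation described in Section~\ref{sec:twists}. For $q(x)\asymp Q$,
\[ L(x)=\int_0^RF(\mn(x)\ma_u)\,du+O(1). \]
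\end{lemma}

\begin{proof}
Let $q=q(x)$ and $\tilde w(z)=\int w(\xi)\xi^z\,d\xi/\xi$. For $\Re z$ large, \eqref{eq:Ffourier} gives
\[ \tilde w(z)L(\tfrac12+z,x)=\int_0^\infty F(\mn(x)\ma(y))y^z\frac{dy}y, \]
and the integrand vanishes for large $y$. By \eqref{eq:bruhat}, $\mn(x)\ma(y)=\gamma\sigma_\fb\mn(*)\ma(1/(q^2y))\omega$ for some $\gamma\in\tilde\Gamma$, where $\fb$ is the class of $x$. By \eqref{eq:Fcusp}, the part $y\le q^{-2}$ of the integral therefore equals
\[ \chi(\gamma)q^{-2z}\Big(\frac{A_\fb F_\nu(\omega)}{z-\nu}+\frac{B_\fb F_{1-\nu}(\omega)}{z-1+\nu}+r_x(z)\Big). \]
Here $r_x$ is entire and locally bounded uniformly in $x$. For $\nu=\frac12$ the second term is replaced by one with a pole of order at most two at $z=\frac12$. This gives the continuation.

Since $\tilde w(0)=1$, we obtain $L(x)=\int_{q^{-2}}^\infty F(\mn(x)\ma(y))\,dy/y+O(1)$. The height is bounded when $y\asymp1$ and when $y\asymp q^{-2}$, so we may change the range of integration to $[Q^{-2},1]$.
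\end{proof}

\subsection{Excursions into a cusp}
Put $g_\pm(Y,v)=\ma(2Y)\omega\mn(\pm1)\ma_v$, so that $y(g_\pm(Y,v))=Y/\cosh v$. As $v$ varies, this point describes a geodesic with apex at height $Y$. Almost every element of $G$ is uniquely of the form $\mn(x)g_\pm(Y,v)$, and in these coordinates
\begin{equation}\label{eq:haar}
dm=\frac{dx\,dY\,dv}{2\pi VY^2}.
\end{equation}
We have $F_\tau(g_\pm(Y,v))=Y^\tau f_\pm(\tau,v)$, where $f_\pm(\tau,v)\ll(\cosh v)^{-\Re\tau}$ by \eqref{eq:Ftau}.

\begin{lemma}\label{lem:exc}
There is an entire function $\lambda$ with $\lambda(\nu)=\lambda(1-\nu)=1$ such that, for $\Re\tau>0$,
\[ E_\pm(\tau):=\int_\R f_\pm(\tau,v)\,dv=\lambda(\tau)\e^{-\pi ik/2}\e^{\pm\pi i\tau/2}\frac{\Gamma(\tau)}{\Gamma(\tau+\frac k2)}. \]
\end{lemma}

\begin{proof}
For $\Re\tau>\frac12$ and $\xi>0$, by \cite[3.384.9]{GR},
\[ \int_\R\Phi_\tau(\omega\mn(x)\ma(y))\e(-\xi x)\,dx=c(\tau)\xi^{\tau-1}W_\tau(\xi y),\qquad c(\tau)=\frac{\e^{-\pi ik/2}\pi^\tau}{\Gamma(\tau+\frac k2)}. \]
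Put $w_\tau=wW_\tau/W_\nu$ and $\lambda(\tau)=\int w_\tau(\xi)\,d\xi/\xi$. Since $W_{1-\nu}=W_\nu$, we have $\lambda(\nu)=\lambda(1-\nu)=1$. Parseval's formula gives
\[ F_\tau(\omega\mn(\delta)\ma(y))=c(\tau)\int_0^\infty\xi^\tau\e(\xi\delta)w_\tau(\xi y)\frac{d\xi}\xi. \]

For complex $\delta$ with $\Im\delta\ge0$ and $|\delta|\asymp1$, the right-hand side is $O(y^{-\Re\tau}\min(1,y^C))$. Its integral against $dy/y$ is therefore continuous in $\delta$. For $\Im\delta>0$ this integral equals $\lambda(\tau)c(\tau)\Gamma(\tau)(-2\pi i\delta)^{-\tau}$, by Fubini's theorem. Since $g_\pm(1,v)=\omega\mn(\pm\frac12)\ma(\frac12\e^{-v})$, the formula follows on taking $\delta=\pm\frac12$. It extends to $\Re\tau>0$ by analytic continuation.
\end{proof}

\section{Mixing}\label{sec:mix}

The first lemma is the usual decay of matrix coefficients. We include a proof, by the method of Ratner \cite{Ra}, because the weight is not an integer.

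\begin{lemma}\label{lem:mix}
For each $j\in\Z$ there is $\delta>0$ such that, whenever $f_1$ or $f_2$ has type $j$,
\[ \int f_1\cdot(f_2\circ\ma_u)\,dm-\int f_1\,dm\int f_2\,dm\ll_j\e^{-\delta|u|}\Sob{f_1}\Sob{f_2}. \]
\end{lemma}

\begin{proof}
Decompose the functions of type $j$ and mean zero into irreducible unitary representations $\pi$ of $\tilde G$, with Casimir eigenvalue $-\lambda$. Each $\pi$ with $\lambda>0$ contains a vector of weight in $[-2,2]$, by the classification in \cite{Pu}. For a given real weight and unitary multiplier system, the spectrum of the Laplacian below $\frac14$ is finite \cite{Ro}. Hence $\lambda$ avoids some interval $(0,\lambda_0)$.

Let $D,E,\bar E$ be the generators of $\ma_u,\mn,\mb$. The Casimir element is $D^2+D+E\bar E$. For smooth vectors $v_1,v_2$ and $u\geq 0$, the function $p(u)=\langle\pi(\ma_u)v_1,v_2\rangle$ therefore satisfies
\[ p''+p'+\lambda p=\e^{-u}\langle\pi(\ma_u)\bar Ev_1,Ev_2\rangle. \]
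Normalize so that $\Sob{v_i}=1$. Then $p$ and $p'$ are bounded, and the right-hand side is $O(\e^{-u})$.

If $\lambda\ge\lambda_0$, the fundamental solution of this equation and its derivative are $O(\e^{-\delta u})$ uniformly in $\lambda$, and so is $p$.

If $\lambda=s(1-s)\le0$ with $s\ge1$, the bounded function $p_1=p'+sp$ satisfies $p_1'-(s-1)p_1=O(\e^{-u})$. When $s=1$ it has a limit. This limit is zero by the mean ergodic theorem, since $\pi$ has no $\ma$-invariant vector by Mautner's lemma. Integrating from $+\infty$ gives $p_1\ll\e^{-u}$ for all $s\ge1$, and hence $p\ll(1+u)\e^{-u}$.

We conclude by integrating over $\pi$ and applying the Cauchy--Schwarz inequality.
\end{proof}

Call a function on $\hat X$ a \emph{past function} if it is bounded and Lipschitz along the right actions of $\mn$ and $\ma$. Call it a \emph{future function} if it is bounded and Lipschitz along those of $\mb$ and $\ma$. Its \emph{size} is the sum of its supremum and these Lipschitz constants. If $|f|+|\nabla f|\ll1$, then $\int_0^\ell f\circ\ma_u\,du$ is a future function and $\int_{-\ell}^0f\circ\ma_u\,du$ is a past function, both of size $O(1+\ell)$.

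\begin{lemma}\label{lem:oneside}
Let $\Psi_1$ be a past function and $\Psi_2$ a future function, both of size at most $1$, and suppose that one of them has type $j$. For $u\ge0$ and some $\delta=\delta(j)>0$,
\[ \int\Psi_1\cdot(\Psi_2\circ\ma_u)\,dm=\int\Psi_1\,dm\int\Psi_2\,dm+O_j(\e^{-\delta u}). \]
\end{lemma}

\begin{proof}
Let $\Psi_2^\eps(g)$ be the average of $\Psi_2(g\mn(v)\ma_{v'}\mb(v''))$ against a smooth bump function at scale $\eps$. The variables $v',v''$ change $\Psi_2$ by $O(\eps)$. By invariance of $m$, the factor $\mn(v)$ can be moved to $\Psi_1$, where it becomes $\mn(-v\e^{-u})$. So replacing $\Psi_2$ by $\Psi_2^\eps$ changes the integral by $O(\eps)$, and $\nabla\Psi_2^\eps\ll\eps^{-1}$.

Define $\Psi_1^\eps$ in the same way, with $\mn$ and $\mb$ exchanged. Replacing $\Psi_1$ by $\Psi_1^\eps$ then costs $O(\eps+\e^{-u})$. Smoothing preserves means and types, so Lemma~\ref{lem:mix} gives a total error $O(\eps+\e^{-u}+\eps^{-2}\e^{-\delta u})$. It remains to optimize $\eps$.
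\end{proof}

\section{Computation of the moments}\label{sec:mom}

\begin{proposition}\label{prop:flow}
As $Q\to\infty$, the law of $\cN_Q^{-1}\int_0^RF\circ\ma_u\,du$ on $(\hat X,m)$ converges to $\cL_\phi$.
\end{proposition}

Fix $M\ge1$; implied constants may depend on it until the last step of the proof. Fix a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Put
\[ f=\cN_Q^{-1}F\cdot\eta(\hgt/(M\Lambda)). \]
Let $\rho=\frac12$ in cases (I) and (II), and $\rho=\Re\nu$ in case (III). By \eqref{eq:growth},
\begin{equation}\label{eq:fbounds}
|f|+|\nabla f|\ll(\hgt/\Lambda)^\rho\,\one_{\hgt\le2M\Lambda},\qquad \Sob f^2\ll\Lambda^{-1}.
\end{equation}
We use blocks of length $\ell$ separated by gaps of length $\ell'$, where
\[ \ell=(\log\Lambda)^3,\qquad \ell'=(\log\Lambda)^2,\qquad J=\Big\lfloor\frac R{\ell+\ell'}\Big\rfloor,\qquad Z=\int_0^\ell f\circ\ma_u\,du. \]
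Note that $J\ell\sim2\Lambda$. In case (III) we also put
\[ E^M_\pm(\tau,y)=y^\tau\int_\R f_\pm(\tau,v)\,\eta\Big(\frac y{M\cosh v}\Big)dv,\qquad z_M=\vth A_\fb E^M_\pm(\nu,y). \]
Then $E^M_\pm(\tau,y)\ll\min(y,1)^{\Re\tau}$ for $\Re\tau>0$. By Lemma~\ref{lem:exc}, $z_M=z$ for $y\le M$.

\begin{lemma}\label{lem:moments}
For integers $p,p'\ge0$ with $p+p'\ge1$, the limit $c_{p,p'}=\lim_{Q\to\infty}J\int Z^p\bar Z^{p'}dm$ exists. In cases (I) and (II), $c_{1,1}=2$ and all the other limits vanish. In case (III),
\[ c_{1,0}=\mu+\int_{y>1}z_M\,d\Pi,\qquad c_{p,p'}=\int z_M^p\bar z_M^{p'}\,d\Pi\quad(p+p'\ge2). \]
\end{lemma}

The proof occupies the next three subsections.

\subsection{First moment}
Here $c_{1,0}=\lim2\Lambda\int f\,dm$. In cases (I) and (II), $\Phi$ is integrable and $\int\kappa=0$, so $\int F\,dm=0$. Bounding the part $\hgt>\Lambda$ by \eqref{eq:growth} gives $\int f\,dm=o(1/\Lambda)$. In case (III) with $\chi\ne1$, both sides of the formula for $c_{1,0}$ vanish, because $\int\vth\,d\vth=0$.

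Suppose we are in case (III) with $\chi=1$. Put $Y=M\Lambda$ and $\eta_Y=\eta(\hgt/Y)$. Since $\int\kappa=0$,
\[ \int F\eta_Y\,dm=\int_\R\kappa(v)\int_X\Phi(g)\big(\eta_Y(g\mn(-v))-\eta_Y(g)\big)\,dm(g)\,dv. \]
The range $|v|>Y^{1/4}$ contributes $O(Y^{-C})$. In the remaining range, the bracket vanishes unless $g$ and $g\mn(-v)$ lie at height $\gg Y^{1/2}$ in the same horoball. We insert \eqref{eq:const} and rescale by $\ma(Y)$. The integral becomes $\sum_\fb A_\fb K(\nu)Y^{\nu-1}+O(Y^{-\Re\nu})$, where $K$ is the entire function
\[ K(\tau)=\int_\R\kappa(v)\int_{\Gamma_\infty\backslash G}\Phi_\tau(g)\big(\eta(y(g\mn(-v)))-\eta(y(g))\big)\,dm(g)\,dv. \]
Hence $c_{1,0}=2M^{\nu-1}K(\nu)\sum_\fb A_\fb$.

For $0<\Re\tau<1$ the function $\Phi_\tau\cdot(1-\eta(y))$ is integrable on $\Gamma_\infty\backslash G$, so $K(\tau)=-\int F_\tau\cdot(1-\eta(y))\,dm$. By \eqref{eq:haar},
\begin{align*}
2M^{\tau-1}K(\tau)&=-\frac1{\pi V}\sum_\pm\int_1^\infty\big(y^\tau E_\pm(\tau)-E^M_\pm(\tau,y)\big)\frac{dy}{y^2}\\
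&=\frac{E_+(\tau)+E_-(\tau)}{\pi V(\tau-1)}+\frac1{\pi V}\sum_\pm\int_1^\infty E^M_\pm(\tau,y)\frac{dy}{y^2}.
\end{align*}
By Lemma~\ref{lem:exc} the last line is holomorphic for $\Re\tau>0$. It therefore equals $2M^{\tau-1}K(\tau)$ at $\tau=\nu$, which is the stated formula.

\subsection{Second moment in the Gaussian cases}\label{sec:second}
For fixed $u$, let
\[ c(u)=\lim_{Q\to\infty}\Lambda\int(f\circ\ma_u)\bar f\,dm,\qquad c^*(u)=\lim_{Q\to\infty}\Lambda\int(f\circ\ma_u)f\,dm. \]
We show below that these limits exist. By Lemma~\ref{lem:mix} and \eqref{eq:fbounds}, the corresponding covariances, multiplied by $\Lambda$, are $O(\e^{-\delta|u|})$. Since $\int f\,dm=o(1/\Lambda)$, dominated convergence gives $c_{1,1}=2\int c$ and $c_{2,0}=2\int c^*$. We must show that $\int c=1$ and $\int c^*=0$.

\emph{Case (I).} The closed horocycles $\{\mn(x)\ma(y)\}$ equidistribute in $X$ as $y\to0$ \cite{Sa}. By Lemma~\ref{lem:height}(iii), this applies to continuous functions which are $O(\hgt^{2\rho_0})$. Hence by \eqref{eq:Ffourier},
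\[ \int(F\circ\ma_u)\bar F\,dm=\lim_{y\to0}\sum_{n\ge1}|a(n)|^2w(ny)w(ny\e^{-u}). \]
Average this over $y\in[1/Y,1]$ with respect to $dy/y$, and let $Y\to\infty$. For $u=0$ we find that the limit \eqref{eq:sigmaI} exists and equals $\|F\|_2^2/\int w^2\,d\xi/\xi$, which is positive. For general $u$ we then find $c(u)=\int w(\xi)w(\xi\e^{-u})\,d\xi/\xi$. Thus $\int c=1$.

If $\chi^2\ne1$, then $c^*=0$ by integration over $\vth$. If $\chi^2=1$, then $(F\circ\ma_u)F$ is a function on $X$. Its horocycle averages vanish, because \eqref{eq:Ffourier} has only positive frequencies. So again $c^*=0$.

\emph{Case (II).} In $\int(F\circ\ma_u)\bar F\,dm$ with the cut-offs inserted, we may restrict to $\e^{|u|}<\hgt\le\e^{-|u|}\Lambda$ at a cost $O_u((\log\Lambda)^{\beta-1})$. In that region the cut-offs equal $1$, and $g$ and $g\ma_u$ lie in the same horoball. We use \eqref{eq:Fcusp} and the coordinates \eqref{eq:haar}. For fixed $v$, the variable $\log Y$ runs over an interval of length $\log\Lambda+O_u(1)$.

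If $\nu\ne\frac12$, the main term of $F$ is $\vth\big(A_\fb Y^\nu f_\pm(\nu,v)+B_\fb Y^{1-\nu}f_\pm(1-\nu,v)\big)$. The products involving $Y^{\pm(2\nu-1)}\,dY/Y$ oscillate and contribute $O_u(1)$. If $\nu=\frac12$ and $\beta=1$, only the term in $A_\fb$ is present. In both situations, integration over $v$ and then over $u$ gives
\[ \int c=\frac1{2\pi V\sigma^2}\sum_{\fb,\pm}\big(|A_\fb E_\pm(\nu)|^2+|B_\fb E_\pm(1-\nu)|^2\big). \]
If $\beta=3$, then by \eqref{eq:Ftau} the main term is $\vth B_\fb Y^{1/2}f_\pm(\frac12,v)\log(Y/\cosh v)$, with an error $O(\hgt^{1/2})$. We get in the same way
\[ \int c=\frac1{6\pi V\sigma^2}\sum_{\fb,\pm}|B_\fb E_\pm(\tfrac12)|^2. \]
For $\tau\in\{\nu,1-\nu\}$, Lemma~\ref{lem:exc} and the formula $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ give $\sum_\pm|E_\pm(\tau)|^2=2\pi/|\Gamma(\nu+\frac k2)|^2$. Hence $\int c=1$ by \eqref{eq:sigmaII}.

The same computation shows that $\int c^*$ is a multiple of $\sum_\pm E_\pm(\nu)E_\pm(1-\nu)$. This sum contains the factor $\e^{\pi i/2}+\e^{-\pi i/2}=0$.

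\subsection{Higher moments}
In all remaining cases, $r=p+p'$ satisfies $r\rho>1$. Let $f^\sharp=f\one_{\hgt>\Lambda^{3/4}}$, and let $Z^\sharp$ be the corresponding integral. By \eqref{eq:fbounds},
\[ \|Z\|_r^r\ll\ell^r\Lambda^{-1},\qquad \|Z-Z^\sharp\|_r^r\ll\ell^r\Lambda^{-1-(r\rho-1)/4}. \]
By H\"older's inequality we may therefore replace $Z$ by $Z^\sharp$.

By Lemma~\ref{lem:height}(ii), outside a set of measure $O(\ell^2\Lambda^{-3/2})$ at most one horoball contributes to $Z^\sharp$. Since $f\ll1$, we may replace $(Z^\sharp)^p(\bar Z^\sharp)^{p'}$ by the sum over horoballs of the same monomial in the contribution of each. Now unfold by \eqref{eq:haar} with $Y=\Lambda y$. Writing $[\zeta]=\zeta^p\bar\zeta^{p'}$, we obtain
\[ J\int[Z]\,dm=\frac{J\ell}{2\Lambda}\int\!\int_0^1\frac1\ell\int_\R\Big[\int_{v_0}^{v_0+\ell}\varphi_Q(v)\,dv\Big]dv_0\,dx\,d\Pi+o(1). \]
Here $\varphi_Q(v)$ is the value of $f^\sharp$ at $(\sigma_\fb\mn(x)g_\pm(\Lambda y,v),\vth)$ if $\Lambda y/\cosh v>1$, and is $0$ otherwise.

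By \eqref{eq:fbounds}, $\varphi_Q(v)$ is dominated by a multiple of $(y/\cosh v)^\rho\one_{y\le2M\cosh v}$. This majorant has $L^1$ norm $O(\min(y,1)^\rho)$. Pointwise, $\varphi_Q(v)$ tends to $0$ in cases (I) and (II), by \eqref{eq:growth}. In case (III) it tends to $\vth A_\fb y^\nu f_\pm(\nu,v)\eta(y/(M\cosh v))$, by \eqref{eq:Fcusp}.

The convergence thus holds in $L^1(dv)$. Since $\ell\to\infty$, the average over $v_0$ tends to $0$ in cases (I) and (II), and to $[z_M]$ in case (III). It is bounded by $\|\varphi_Q\|_1^r\ll\min(y,1)^{r\rho}$, which is $\Pi$-integrable. Dominated convergence completes the proof of Lemma~\ref{lem:moments}. \qed

\subsection{Proof of Proposition~\ref{prop:flow}}
Let $Z_i=Z\circ\ma_{i(\ell+\ell')}$ for $0\le i<J$. The part $\mathcal G$ of $[0,R]$ not covered by the blocks has length $o(\Lambda)$. By Lemma~\ref{lem:mix}, \eqref{eq:fbounds} and the bound $\int f\,dm\ll1/\Lambda$,
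\[ \Big\|\int_{\mathcal G}f\circ\ma_u\,du\Big\|_2^2\ll\frac{|\mathcal G|}\Lambda+\frac{|\mathcal G|^2}{\Lambda^2}=o(1). \]

Consider a monomial of fixed degree in the $Z_i$ and $\bar Z_i$. Apply Lemma~\ref{lem:oneside} across the gap which follows its first block, and repeat. Its mean is the product of the means over the separate blocks, up to $O(\ell^{O(1)}\e^{-\delta\ell'})=O(\Lambda^{-C})$. So each mixed moment of $\sum_iZ_i$ agrees, up to $o(1)$, with that of a sum of $J$ independent copies of $Z$.

By Lemma~\ref{lem:moments}, these moments converge to those of the law with mixed cumulants $c_{p,p'}$. The cumulants grow at most exponentially, so this law is determined by its moments. In cases (I) and (II) it is the standard complex Gaussian. In case (III) its characteristic function is \eqref{eq:stable} with $z_M$ in place of $z$. For each $\xi$ this tends to \eqref{eq:stable} as $M\to\infty$, because $z_M=z$ for $y\le M$.

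Finally, by Lemma~\ref{lem:height}(i), the cut-off affects the integral over $[0,R]$ only on a set of measure $O(1/M)$, with a constant independent of $M$. Letting $M\to\infty$ gives the result. \qed

\section{Estimation of a multilinear sum}\label{sec:sieve}

Put $N=Q^{1/2}=\e^{R/4}$ and
\[ [\xi,t,\zeta]=\mn(\xi)\ma_{R/4+t}\mb(\zeta). \]
For $\gamma=[\xi,t,\zeta]$ and $d=(N\e^t)^{1/2}$, we have
\[ j(\gamma,z)=d(1+\zeta z),\qquad \gamma z=\xi+\frac z{d^2(1+\zeta z)}. \]
Fix $b_0,\dots,b_4\in G$ and $t_0>0$. For $1\le i\le4$, let $\cA_i$ be the set of $[\xi,t,\zeta]\in b_{i-1}^{-1}\Gamma b_i$ with $|t|\le t_0$ and $|\xi|,|\zeta|\le\frac14$. There are two exceptions: we require $\xi\in[0,1)$ when $i=1$, and $\zeta\in[0,1)$ when $i=4$.

For $\gamma\in\cA_i$, the point $\gamma(\sqrt{-1})$ lies within bounded hyperbolic distance of $\xi+\sqrt{-1}/N$. By discreteness, each interval of length $1/N$ contains the parameter $\xi$ of $O(1)$ elements of $\cA_i$. The same holds for $\zeta$, because $\omega\gamma^{-1}\omega^{-1}=[\zeta,t,\xi]$.

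\begin{proposition}\label{prop:sieve}
For arbitrary subsets $\cB_i\subset\cA_i$, all $\tau\in\R$ and $T=1+|\tau|$,
\[ \sum_{\gamma_1\in\cB_1}\cdots\sum_{\gamma_4\in\cB_4}j(\gamma_1\gamma_2\gamma_3\gamma_4,0)^{i\tau}\ll QT^{1/2}+Q^2T^{-3/2}. \]
\end{proposition}

\begin{proof}
We may assume that $Q$ is large. Let $I=[-\frac12,\frac12]$, and cut it into intervals $I'$ of equal length $\lambda\asymp\min(1,N/T)$. Fix $i\le3$. For $\gamma=[\xi,t,\zeta]\in\cB_i$, put $e_\gamma(z)=j(\gamma,z)^{i\tau}$.

The phase of $e_\gamma\bar e_{\gamma'}$ has derivative $\tau(\zeta-\zeta')/((1+\zeta z)(1+\zeta'z))$. Majorize $\one_{I'}$ by a bump function at scale $\lambda$ and integrate by parts twice. The resulting inner product of $e_\gamma$ and $e_{\gamma'}$ is $O(\lambda(1+\lambda T|\zeta-\zeta'|)^{-2})$. By the spacing of the $\zeta$ and Schur's test, for any complex numbers $u_\gamma$,
\begin{equation}\label{eq:ls0}
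\int_{I'}\Big|\sum_\gamma u_\gamma e_\gamma\Big|^2\ll\frac NT\sum_\gamma|u_\gamma|^2.
\end{equation}
Now let the $u_\gamma$ be smooth functions. Write $u_\gamma(z)=u_\gamma(z_0)+\int_{z_0}^zu_\gamma'$, apply Minkowski's inequality and \eqref{eq:ls0}, and average over $z_0\in I'$. Summing over $I'$ gives
\begin{equation}\label{eq:ls1}
\int_I\Big|\sum_\gamma u_\gamma e_\gamma\Big|^2\ll\Big(1+\frac NT\Big)\sum_\gamma\int_I\big(|u_\gamma|^2+\lambda^2|u_\gamma'|^2\big).
\end{equation}

Define
\[ \cT_i\varphi(z)=\sum_{\gamma\in\cB_i}e_\gamma(z)\varphi(\gamma z),\qquad \|\varphi\|_{(r)}=\sum_{l\le r}T^{-l}\|\varphi^{(l)}\|_{L^2(I)}. \]
For $l\le r$ we have $T^{-l}(\cT_i\varphi)^{(l)}=\sum_\gamma u_\gamma e_\gamma$. Here $u_\gamma(z)$ is a combination of the functions $T^{-l'}\varphi^{(l')}(\gamma z)$, $l'\le l$, whose coefficients are bounded and have bounded derivatives. Since $\frac d{dz}(\gamma z)\asymp1/N$ and $\lambda T\ll N$,
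\[ |u_\gamma(z)|+\lambda|u_\gamma'(z)|\ll\sum_{l'\le r+1}T^{-l'}|\varphi^{(l')}(\gamma z)|. \]
For $i=2,3$, the intervals $\gamma I$ lie in $I$ and have bounded overlap, by the spacing of the $\xi$. Hence $\sum_\gamma\int_I|\varphi(\gamma z)|^2dz\ll N\int_I|\varphi|^2$ for any $\varphi$, and \eqref{eq:ls1} gives
\[ \|\cT_i\varphi\|_{(r)}\ll_r N^{1/2}(1+N/T)^{1/2}\|\varphi\|_{(r+1)}. \]
This also holds for $i=1$ and $\varphi=1$, because $\#\cB_1\ll N$. Therefore $\varphi=\cT_3\cT_2\cT_11$ satisfies $\|\varphi\|_{(1)}\ll N^{3/2}(1+N/T)^{3/2}$.

By the cocycle relation, our sum equals $\sum_{\gamma\in\cB_4}j(\gamma,0)^{i\tau}\varphi(\gamma0)$. The points $\gamma0=\xi$ have the spacing noted above. So Gallagher's inequality gives
\[ \sum_{\gamma\in\cB_4}|\varphi(\gamma0)|^2\ll N\|\varphi\|_2^2+\|\varphi\|_2\|\varphi'\|_2\ll(N+T)\|\varphi\|_{(1)}^2. \]
By the Cauchy--Schwarz inequality the sum is $O(N^2T^{1/2}(1+N/T)^2)$, which is the stated bound.
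\end{proof}

\section{Proofs of the main statements}\label{sec:proofs}

\subsection{Long intervals}
For $g\in\hat X$ and $1\le i\le4$, put
\[ S_i(g)=\frac1{\cN_Q}\int_{(i-1)R/4}^{iR/4}F(g\ma_u)\,du,\qquad D_i(g)=\frac1\Lambda\max_{(i-1)R/4\le u\le iR/4}\hgt(g\ma_u). \]
The \emph{profile} of $g$ is
\[ \bp(g)=\big((g\ma_{iR/4})_{i\le3},(S_i(g),D_i(g))_{i\le4}\big)\in X^3\times(\C\times[0,\infty))^4. \]
For $x\in\R$ we write $\bp(x)=\bp(\mn(x),1)$. The laws of $\bp$ under $m$ are tight as $Q\to\infty$. This follows from Lemma~\ref{lem:height}(i), and from Proposition~\ref{prop:flow} applied to $Q^{1/4}$.

A \emph{test function} is either $h=1$, or $h(x)=\psi(x)P(\bp(x))$, where $\psi\ge0$ is smooth on $\R/\Z$ and $P\ge0$ is Lipschitz with compact support. We put $\bar h=1$, respectively $\bar h=\int\psi\int P(\bp)\,dm$.

By \eqref{eq:growth}, $F/\cN_Q$ and $\nabla F/\cN_Q$ are bounded at heights $O(\Lambda)$. The commutation relations then give, for bounded $v,v',v''$,
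\begin{equation}\label{eq:shadow}
P\big(\bp(g\mb(v)\mn(v'\e^{-R})\ma_{v''})\big)-P(\bp(g))\ll|v|+|v'|+|v''|.
\end{equation}

\begin{lemma}\label{lem:long}
For a test function $h$ and a continuous $\varpi$ with compact support in $(0,\infty)$,
\[ \sum_x\varpi(q(x)/Q)h(x)=\frac{2Q^2}{\pi V}\Big(\bar h\int\varpi(r)r\,dr+o(1)\Big). \]
\end{lemma}

\begin{proof}
We allow $\psi=P=1$, and we may assume that $\varpi$ is smooth. Let $\psi_1,\psi_2$ be smooth functions on $\hat X$ with compact support, each a finite sum of functions of pure type. We first show that
\begin{equation}\label{eq:eagleson}
\int\psi_1\cdot P(\bp)\cdot(\psi_2\circ\ma_R)\,dm=\int\psi_1\,dm\int P(\bp)\,dm\int\psi_2\,dm+o(1).
\end{equation}
The argument is that of Gou\"ezel \cite{Gou}. Let $\bp'$ be the profile computed from the times $u\in[u_0,R-u_0]$ only. For fixed $u_0$, the difference between $\bp'$ and $\bp$ tends to $0$ in measure. As in \eqref{eq:shadow}, $P(\bp'(g))$ is a future function of $g\ma_{u_0}$ and a past function of $g\ma_{R-u_0}$, of bounded size. Two applications of Lemma~\ref{lem:oneside} give \eqref{eq:eagleson} with $\bp'$ in place of $\bp$, up to $O(\e^{-\delta u_0})$. Let $Q\to\infty$ and then $u_0\to\infty$.

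We now choose $\psi_1$ and $\psi_2$. Let $\Upsilon\ge0$ be smooth, of integral $1$ and supported in $[-\eps,\eps]$. Let $K\ge0$ be a trigonometric polynomial on $\Theta$ with $\int K=1$ and $\int K(\vth)|\vth-1|\,d\vth\le\eps$. Let $\psi_1$ be the sum over $\langle\mn(1)\rangle\backslash\tilde\Gamma$ of the translates of
\[ (\mn(x')\mb(v)\ma_u,\vth)\longmapsto\psi(x')\Upsilon(v)\Upsilon(u)K(\vth). \]
Define $\varphi$ by $\varphi(-2\log r)=r^2\varpi(r)$. Let $\psi_2(g)=\sum_{x\in\Gamma\fa}\psi_2^0((\sigma_x\omega)^{-1}g)$, where $\psi_2^0(\mb(*)\mn(\delta)\ma_u)=\Upsilon(\delta)\varphi(u)$. In both systems of coordinates, $m$ is Lebesgue measure divided by $\pi V$. Hence
\[ \int\psi_1\,dm=\frac1{\pi V}\int\psi,\qquad \int\psi_2\,dm=\frac2{\pi V}\int\varpi(r)r\,dr. \]

Unfold $\psi_1$ in \eqref{eq:eagleson}. Let $g=\mn(x')\mb(v)\ma_u$, and write $q=q(x)$ and $\Delta=x'-x$. For large $Q$ the cusp $\infty$ does not contribute, and \eqref{eq:bruhat} gives
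\[ \psi_2(g\ma_R)=\sum_{x\in\Gamma\fa\smallsetminus\{\infty\}}\Upsilon\big(q^2\Delta(1+\Delta v)\big)\,\varphi\Big(u-2\log\frac{q|1+\Delta v|}Q\Big). \]
A non-zero term has $q\asymp Q$ and $\Delta\ll\eps Q^{-2}$. By \eqref{eq:shadow}, we then have $P(\bp(g,\vth))=P(\bp(x))+O(\eps+|\vth-1|)$. After integration, the left-hand side of \eqref{eq:eagleson} becomes
\[ \frac1{\pi VQ^2}\sum_x\varpi(q(x)/Q)h(x)+O(\eps)+o(1). \]
The lemma follows on letting $\eps\to0$.
\end{proof}

\subsection{Approximation by product sets}

\begin{proposition}\label{prop:approx}
Let $h$ be a test function and $\eps>0$. For large $Q$ there is a finitely supported function $h^*$ on the cusps modulo $1$ such that $|h^*(x)-h(x)|\le\eps$ whenever $Q/2\le q(x)\le3Q$, and
\begin{equation}\label{eq:regular}
\sum_xh^*(x)q(x)^{i\tau}\ll_{h,\eps}Q(1+|\tau|)^{1/2}+Q^2(1+|\tau|)^{-3/2}\qquad(\tau\in\R).
\end{equation}
\end{proposition}

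\begin{proof}
Fix a smooth $\varpi$ with compact support in $(0,\infty)$, equal to $1$ on $[\frac12,3]$.

For $h=1$, take $h^*(x)=\varpi(q(x)/Q)$. We have
\[ \sum_xq(x)^{-2s}=\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s-\frac12)}\varphi_{\infty\fa}(s), \]
where $\varphi_{\infty\fa}$ is an entry of the scattering matrix. It is holomorphic for $\Re s\ge\frac12$ apart from finitely many poles in $(\frac12,1]$. By the Maa{\ss}--Selberg relations it is bounded for $\frac12\le\Re s\le2$, $|\Im s|\ge1$; see \cite[Chapters~3 and~6]{Iw}. Mellin inversion and a shift to $\Re s=\frac12$ give \eqref{eq:regular}.

Now let $h=\psi\cdot P(\bp)$.

\emph{Step 1: unfolding.} Fix a small neighbourhood $\mathcal U$ of the identity in $G$. Use a finite partition of unity in each of the three $X$-coordinates of the support of $P$. It then suffices to approximate uniformly the function
\begin{equation}\label{eq:h1}
\varpi(q(x)/Q)h(x)\sum_{\delta_1,\delta_2,\delta_3\in\Gamma}\ \prod_{i=1}^3\theta_i(g_i),\qquad g_i=(\delta_ib_i)^{-1}\mn(x)\ma_{iR/4},
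\end{equation}
where $b_1,b_2,b_3\in G$ and $\theta_i\in C_c(\mathcal U)$ are fixed. Put $b_0=\delta_0=1$ and $b_4=\sigma_\fa\omega$. Choose $\delta_4\in\Gamma$ with $\delta_4\fa=x$, define $g_0$ and $g_4$ by the same formula, and let
\[ \gamma_i=(\delta_{i-1}b_{i-1})^{-1}\delta_ib_i=g_{i-1}\ma_{R/4}g_i^{-1}. \]
We have $g_0=\mn(x)$, and $g_4^{-1}=\ma_{2\log(q(x)/Q)}\mb(*)$ by \eqref{eq:bruhat}.

Take $\mathcal U$ small and $t_0$ large. For each non-zero term of \eqref{eq:h1} there is then exactly one choice of $x$ in its class modulo $1$, and of $\delta_4$, such that $\gamma_i\in\cA_i$ for all $i$. Conversely, a quadruple in $\cA_1\times\dots\times\cA_4$ determines the $\delta_i$, and determines
\[ x=\gamma_1\gamma_2\gamma_3\gamma_4\,0,\qquad q(x)=j(\gamma_1\gamma_2\gamma_3\gamma_4,0). \]
So \eqref{eq:h1} is the sum, over the quadruples lying above $x$, of the weight $\mathcal W=\varpi(q(x)/Q)h(x)\prod_i\theta_i(g_i)$.

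\emph{Step 2: the junctions.} Write $\gamma_i=[\xi_i,t_i,\zeta_i]$. Put $z_4=0$ and $z_{i-1}=\gamma_iz_i$, so that $z_{i-1}=\xi_i+O(1/N)$ and $z_0=x$. A matrix computation gives
\[ \gamma_i\mn(z_i)=\mn(z_{i-1})\ma_{R/4+t_i'}\mb(\zeta_i'),\qquad t_i'=t_i+2\log(1+\zeta_iz_i),\quad \zeta_i'=\frac{\zeta_i}{1+\zeta_iz_i}. \]
Multiplying these identities, we obtain
\begin{equation}\label{eq:gi}
g_i=\mn(z_i)\,\mb(-\zeta_i'+O(1/N))\,\ma_{-t_1'-\dots-t_i'},\qquad 2\log(q(x)/Q)=t_1'+\dots+t_4'.
\end{equation}
Thus, up to $O(1/N)$, the quantities $x$, $q(x)/Q$ and $g_1,g_2,g_3$ are fixed continuous functions of the parameters $(\xi_i,t_i,\zeta_i)$. In particular the $g_i$ are bounded, so $O(1)$ quadruples lie above each $x$.

Lift the $b_i$ to $\tilde G$, with $b_0=1$, and lift $[\xi,t,\zeta]$ as a product of one-parameter subgroups. By continuity the identities above hold in $\tilde G$. Moreover $\chi(\delta_i)=\chi_1\cdots\chi_i$, where $\chi_i=\chi(b_{i-1}\gamma_ib_i^{-1})$.

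\emph{Step 3: the quarters.} Let $S_i^0$ and $D_i^0$ be the normalized integral and the normalized maximal height along the segment $b_{i-1}\mn(\xi_i)\ma_u$, $0\le u\le R/4$. They depend only on $\gamma_i$. Both ends of this segment lie in a fixed compact part of $X$. Its height at time $u$ is therefore $O(\e^{d(u)})$, where $d(u)=\min(u,R/4-u)$.

The $i$-th quarter of the geodesic $\mn(x)\ma_u$ is $\delta_{i-1}b_{i-1}g_{i-1}\ma_u$. By \eqref{eq:gi}, after removing $\delta_{i-1}$ and shifting time by a bounded amount, it stays within $O(\e^{-d(u)})$ of our segment.

Suppose that $D_i$ or $D_i^0$ is bounded; then both are. By \eqref{eq:growth},
\[ S_i-\chi(\delta_{i-1})S_i^0\ll\frac1{|\cN_Q|}+\int_0^\infty\min\Big(1,\frac{\e^{O(u)}}{|\cN_Q|}\Big)\e^{-u}\,du=o(1). \]
Heights above $\Lambda^{1/2}$ occur only where $\e^{-d(u)}\ll\Lambda^{-1/2}$, so also $D_i=D_i^0+o(1)$.

\emph{Step 4: conclusion.} Attach to $\gamma_i$ the label $(\xi_i,t_i,\zeta_i,\chi_i,S_i^0,D_i^0)$. By Steps 2 and 3, up to a uniform $o(1)$, the weight $\mathcal W$ is a fixed continuous function of the four labels. This function has compact support, because $P$ has. It is therefore a uniform limit of step functions on products of boxes.

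Hence, for large $Q$, $\mathcal W$ is within any prescribed distance of a fixed linear combination of indicator functions of product sets $\cB_1\times\dots\times\cB_4$. Let $h^*(x)$ be the sum of this combination over the $O(1)$ quadruples above $x$. Then $h^*$ approximates \eqref{eq:h1} uniformly, and Proposition~\ref{prop:sieve} gives \eqref{eq:regular}.
\end{proof}

\subsection{Short intervals}

\begin{proposition}\label{prop:short}
Let $h$ be a test function, let $\eps>0$ be small and let $Q$ be large. In any family of disjoint intervals $I\subset[Q,2Q]$ of length $H$, all but $O_{h,\eps}(Q/H^3)$ satisfy
\[ \sum_{x\in\Omega(I)}h(x)=(\bar h+O_h(\eps))\mathcal M(I). \]
\end{proposition}

\begin{proof}
Fix a smooth $\Upsilon\ge0$ of integral $1$, supported in $[-1,1]$. Put
\[ \Sigma_T[h](u)=\sum_xh(x)\,T\,\Upsilon\big(T(u-\log q(x))\big). \]
Let $h^*$ be given by Proposition~\ref{prop:approx}. Let $T_0\ge1/\eps$ be a large constant, depending on $h$ and $\eps$, and put $T=\max(T_0,Q/(\eps H))$.

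The Fourier transform of $\Sigma_T[h^*]-\Sigma_{T_0}[h^*]$ is the product of a sum as in \eqref{eq:regular} and a factor which is $O(\min(1,|\tau|/T_0,T^2/\tau^2))$. Splitting at $|\tau|=Q^{1/2}$, we write this difference as $\Delta_1+\Delta_2$, where
\begin{align*}
\|\Delta_1\|_\infty&\ll_{h,\eps}Q^2\int_\R\frac{\min(1,|\tau|/T_0)}{(1+|\tau|)^{3/2}}\,d\tau\ll Q^2T_0^{-1/2},\\
\|\Delta_2\|_2^2&\ll_{h,\eps}Q^2\int_\R|\tau|\min(1,T^4/\tau^4)\,d\tau\ll Q^2T^2.
\end{align*}
We choose $T_0$ so that $\|\Delta_1\|_\infty\le\eps Q^2$. Then $\|\Delta_2\|_2^2\ll_{h,\eps}Q^4/H^2$.

Let $I^+$ and $I^-$ be the interval $\log I$, respectively lengthened and shortened by $1/T$ at each end. They have length $\asymp H/Q$, and the intervals $I^+$ have bounded overlap. If $\int_{I^+}|\Delta_2|>\eps QH$, then $\int_{I^+}|\Delta_2|^2\gg\eps^2Q^3H$. This happens for $O_{h,\eps}(Q/H^3)$ intervals. We discard them, and we do the same for the test function $1$.

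By Lemma~\ref{lem:long}, applied to $h$ and to $1$,
\[ \Sigma_{T_0}[h^*](u)=\frac{2\e^{2u}}{\pi V}(\bar h+O_h(\eps)). \]
This is uniform for $u$ in the intervals $I^+$, because the weights involved form a compact family. For the remaining intervals we thus have $\int_{I^\pm}\Sigma_T[h^*]=(\bar h+O_h(\eps))\mathcal M(I)$. Likewise $\int_{I^\pm}\Sigma_T[1]\ll\mathcal M(I)$. The proposition now follows from
\[ \int_{I^-}\Sigma_T[h]\le\sum_{x\in\Omega(I)}h(x)\le\int_{I^+}\Sigma_T[h] \]
and the bound $|\Sigma_T[h]-\Sigma_T[h^*]|\le\eps\Sigma_T[1]$ on $I^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:precise}]
The family has at most $Q/H$ members, and $H\le Q$. So the statement is trivial for bounded $Q$, and we may assume that $Q$ is large.

There are $\eps'>0$ and finitely many functions $\psi(x)P_0(z)$, with $\psi\ge0$ smooth and $P_0\ge0$ bounded and Lipschitz, with the following property. Any probability measure which integrates these functions as $dx\otimes\cL_\phi$ does, up to $\eps'$, is within $\eps$ of $dx\otimes\cL_\phi$.

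Let $\eps''>0$. By tightness there is a Lipschitz function $P_1$ with compact support such that $0\le P_1\le1$ and $\int P_1(\bp)\,dm\ge1-\eps''$ for all large $Q$. Apply Proposition~\ref{prop:short}, with $\eps''$ in place of $\eps$, to $h=1$ and to $h=P_1(\bp)$. Apply it also to the functions
\[ h=\psi\cdot P_1(\bp)\,P_0(S_1+\dots+S_4). \]
Its parameter may be taken small enough that all the relative errors are at most $\eps''$. Outside $O(Q/H^3)$ intervals we then have $\#\Omega(I)=(1+O(\eps''))\mathcal M(I)$, and the mean of $1-P_1(\bp(x))$ over $\Omega(I)$ is $O(\eps'')$.

By Lemma~\ref{lem:L}, $L(x)/\cN_Q=S_1+\dots+S_4+o(1)$ uniformly. By Proposition~\ref{prop:flow}, the mean of $\psi(x)P_0(L(x)/\cN_Q)$ over $\Omega(I)$ is therefore $\int\psi\int P_0\,d\cL_\phi+O(\eps'')$. The implied constant depends only on $\psi$ and $P_0$. For $\eps''$ small enough, $I$ is $\eps$-regular.
\end{proof}

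\begin{proof}[Proof of Theorem~\ref{th:main}]
There are finitely many classes of cusps, so it suffices to treat each of them. In (b) we have $CQ/H^3<1$ for large $Q$, so the interval is $\eps$-regular for every fixed $\eps$. In (c) the proportion of intervals which are not $\eps$-regular is $O_\eps(H^{-2})$, and we let $\eps$ tend to $0$ slowly.

For (a), apply Theorem~\ref{th:precise} to $(2^{-j-1}Q,2^{-j}Q]$ for $j<j_0$, and note that $\cN_{Q/2^{j+1}}\sim\cN_Q$. The remaining cusps number $O(4^{-j_0}Q^2)$, and we let $j_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:squares}]
Take $\Gamma=\Gamma_0(4)$ and $\phi(z)=y^{m/4}\big(\sum_{n\in\Z}\e(n^2z)\big)^m$. Then $k=m/2$, $\nu=m/4$ and $a(n)=r_m(n)(4\pi n)^{-m/4}$. All the $B_\fb$ vanish. We have $|A_\fb|=1$ at two of the three classes of cusps, and $A_\fb=0$ at the third.

On each class, $q(x)$ is a constant multiple of the usual denominator. Theorem~\ref{th:precise} therefore applies to each class, with the same limit law. For $m\ge3$ we are in case (III). For $m=2$ we are in case (II), with $\beta=1$ and $V=2\pi$. Then \eqref{eq:sigmaII} gives $\sigma^2=1/\pi$, and $R_2(x)=\sqrt{4\pi}\,L(x)$.
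\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} S.~Bettin and S.~Drappeau, \emph{Limit laws for rational continued fractions and value distribution of quantum modular forms}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{BDL} S.~Bettin, S.~Drappeau and J.~Lee, \emph{Central values of additive twists of automorphic $L$-series}, arXiv:2610.42008.

\bibitem{BG} M.~Bj\"orklund and A.~Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. \textbf{374} (2019).

\bibitem{DN} S.~Drappeau and A.~C.~Nordentoft, \emph{Central values of additive twists of Maa{\ss} form $L$-series}, arXiv:2208.14346.

\bibitem{ESW} D.~El-Baz, A.~Str\"ombergsson and H.~Wu, \emph{The Cauchy distribution of fixed-denominator Dedekind sums}, arXiv:2612.39726.

\bibitem{Go} A.~Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem{Gou} S.~Gou\"ezel, \emph{Variations around Eagleson's theorem on mixing limit theorems for dynamical systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

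\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{GLJ} Y.~Guivarc'h and Y.~Le Jan, \emph{Asymptotic winding of the geodesic flow on modular surfaces and continuous fractions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).

\bibitem{Iw} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{KL} T.~Kim and J.~Lee, \emph{Fixed denominator central limit theorems}, arXiv:2612.32020.

\bibitem{LS} J.~Lee and H.-S.~Sun, \emph{Dynamics of continued fractions and distribution of modular symbols}, arXiv:1902.06277.

\bibitem{No} A.~C.~Nordentoft, \emph{Central values of additive twists of cuspidal $L$-functions}, J. Reine Angew. Math. \textbf{776} (2021).

\bibitem{PR} Y.~N.~Petridis and M.~S.~Risager, \emph{Arithmetic statistics of modular symbols}, Invent. Math. \textbf{212} (2018).

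\bibitem{Pu} L.~Puk\'anszky, \emph{The Plancherel formula for the universal covering group of $SL(R,2)$}, Math. Ann. \textbf{156} (1964).

\bibitem{Ra} M.~Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987).

\bibitem{Ro} W.~Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I, II}, Math. Ann. \textbf{167} (1966) and \textbf{168} (1967).

\bibitem{Sa} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981).

\bibitem{Ts} M.~Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem{Va} I.~Vardi, \emph{Dedekind sums have a limiting distribution}, Int. Math. Res. Not. (1993).

\bibitem{zV} S.~zur Verth, \emph{Modular symbols in arithmetic progressions and the squarefree case}, arXiv:2612.15022.

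\end{thebibliography}

\end{document}
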